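# A Wire Bound for Wavefunction Statistics in Chaotic and Disordered Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavefunction intensities are studied in closed, time-reversal invariant networks of chaotic cavities joined by disordered wires. For any geometry, size and disorder strength, we prove that the intensity distribution at a point is at least as broad, in convex order, as that of an equivalent wire constructed from Ohm's law. The only error term vanishes for large cavities, and the bound is asymptotically attained. Its first-order expansion is the Fyodorov-Mirlin correction to the Porter-Thomas law. In two dimensions it makes the weak multifractality exponents $q(q-1)/\pi g$ rigorous lower bounds, with their predicted coefficient, at every system size.

---

Chaos and disorder leave different marks on a wavefunction. In a chaotic cavity the normalized intensity $I$ follows the Porter-Thomas (P-T) law of Random Matrix Theory, which is the law of a squared standard Gaussian $\chi^2$. Disorder broadens this law. Kudrolli, Kidambi and Sridhar [1] measured both effects in thin microwave cavities. They fitted weak deviations with the first-order formula of Fyodorov and Mirlin [2],

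$$P(I)=\frac{e^{-I/2}}{\sqrt{2\pi I}}\left[1+d\left(\frac14-\frac I2+\frac{I^2}{12}\right)\right].\tag{1}$$

For strong deviations they used the solution for a wire [3], although their samples were two dimensional. They left the intermediate and strong localization regimes as a problem for theory.

The nonlinear $\sigma$-model predicts that in a square of side $L$ and conductance $g$ the moments $\langle I^q\rangle$ grow as $L^{q(q-1)/\pi g}$ [4,5,6]. These calculations are not rigorous, and they require large $g$ and $L$ below the localization length. Recent rigorous work answers different questions. Ghosal and Remy found the limiting eigenvector profiles of critical one dimensional complex band matrices [7]. Lai and Yang proved delocalization for two dimensional complex band matrices up to stretched-exponential sizes [8]. A preprint of OpenAI [9], whose proof we have not examined or used, asserts pure point spectrum for the two dimensional Anderson model. According to [8], it gives no quantitative localization length at weak disorder. We know of no earlier nonperturbative bound on the whole intensity distribution in terms of the classical conductance. In this paper we prove one, and it shows in what sense a wire describes a sample of any shape.

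The systems considered are finite connected graphs with at least two vertices. Each vertex $z$ is a chaotic cavity with $n_z$ points and $n_z$ ports. Put $V=\sum n_z$ and $f_z=n_z/V$. Each edge $e$ is a wire with $N_e\ge1$ channels, which uses $N_e$ ports at either end. Unused ports are closed. The wavefunctions $\psi$ are the real unit eigenvectors of the symmetric unitary matrix

$$U=wWw^T,\qquad w=\bigoplus_z w_z .\tag{2}$$

Here $w_z$ is a Haar unitary matrix of size $n_z$. The matrix $W$ is the direct sum of the scattering matrices of the wires and the identity on the closed ports. All elements are independent. Thus $C_z=w_z^Tw_z$, the scattering matrix of cavity $z$, belongs to the circular orthogonal ensemble (COE). The spectrum is almost surely simple, since a perturbation of $w$ can lift any degeneracy.

The wires follow the standard Dorokhov-Mello-Pereyra-Kumar model [10]. A wire of length $L_e$ and mean free path $l_e$ is assigned the resistance $R_e=L_e/[(N_e+1)l_e]$. We use three properties of this model.

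1. The scattering matrix is symmetric and unitary, with invertible transmission blocks. Its law is invariant under multiplication by a phase.
2. A wire can be cut into independent shorter wires, whose resistances add.
3. The reflection block $\Gamma$ of a slice of small resistance $\epsilon$ satisfies, for every vector $c$,

$$\langle|c^T\Gamma c|^2\rangle=\big(2\epsilon+O(\epsilon^2)\big)|c|^4,\qquad \langle\|\Gamma\|^4\rangle=O(\epsilon^2).\tag{3}$$

We fix a point $x$ in a cavity $o$ and write $n=n_o$. The intensity is $I=V\psi(x)^2$, with $\psi$ chosen uniformly among the eigenvectors. Hence $\langle I\rangle=1$, and $\langle I^2\rangle$ is the Inverse Participation Ratio (IPR). We write $X\succeq Y$ (convex order) if $\langle\Phi(X)\rangle\ge\langle\Phi(Y)\rangle$ for all convex $\Phi$. For equal means this is equivalent to $\langle(X-K)_+\rangle\ge\langle(Y-K)_+\rangle$ for all $K$.

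The equivalent wire is defined classically. Take any potential $\varphi\ge0$ on the vertices, with $\varphi(o)=0$, and extend it linearly along the wires. Wire $e$ carries the current $j_e=|\Delta_e\varphi|/R_e$. Let $J(\lambda)$ be the sum of the $j_e$ over the wires that cross the level $\varphi=\lambda$. Set

$$r_z=\int_0^{\varphi(z)}\frac{d\lambda}{J(\lambda)},\qquad \Lambda(r)=e^{2B_r-2r},\qquad T=\sum_z f_z\,\Lambda(r_z),\tag{4}$$

where $B$ is a standard Brownian motion. In words, every level set is short-circuited, and the volume $f_z$ then lies at resistance $r_z$ from the end of a single wire.

Let $I_*$ have the law of $\chi^2/T$ under the probability measure weighted by $T$, with $\chi^2$ independent of $T$. This is the exponential Brownian form of the intensity at the end of a wire, familiar from the 1-D $\sigma$-model [3,6] and from one dimensional chains [11].

**Theorem.** *For every network, every such $\varphi$ and every $K\ge0$,*

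$$\langle(I-K)_+\rangle\ \ge\ \langle(I_*-K)_+\rangle-\frac2{\sqrt n}.\tag{5}$$

*For $1<q<1+n/2$,*

$$\langle I^q\rangle\ \ge\ c_{q,n}\,\langle\chi^{2q}\rangle\,\langle T^{1-q}\rangle,\qquad c_{q,n}=\frac{(n/2)\,\Gamma(n/2)^2}{\Gamma(n/2+q)\,\Gamma(n/2+1-q)},\tag{6}$$

*where $\Gamma(\cdot)$ is Euler's function. Here $c_{q,n}\to1$ as $n\to\infty$, and $c_{2,n}=(n-2)/(n+2)$.*

For a large cavity, Eq. (5) says that $I\succeq I_*$. No parameter other than $n$ enters the error.

The proof combines the mean value property of random scattering matrices [12], the cut-set bound of Nash-Williams [13], and Hajek's method for comparing diffusions [14]. The use of level sets follows the pattern of Talenti's rearrangement theorem [15]. Polynomial fluctuation bounds of a related kind are known for the two dimensional $H^{2|2}$ toy model [16].

We begin with the chaotic part of the problem. To *remove* an element means to replace its matrix, $w_z$ or the scattering matrix of a wire slice, by zero. It then absorbs every wave that reaches it, and $U$ becomes a symmetric contraction. The law of $U$ is invariant under $U\to e^{i\theta}U$, so $1-U$ is almost surely invertible. For a real source $u$ define

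$$A=(1-U)^{-1}u,\qquad F=2u^TA-|u|^2,\qquad \operatorname{Re}F=|A|^2-|UA|^2 .\tag{7}$$

Thus $\operatorname{Re}F$ equals $\sum_{z\text{ removed}}|u_z|^2$ plus the flux absorbed by the removed elements. When only $o$ is removed and $u$ vanishes on $o$, we write $\rho(u)=\operatorname{Re}F$. This is the flux into $o$, and also a local density of states of the open network.

**Lemma 1.** *Almost surely every eigenvector $\psi_j$ has positive mass $m_j$ in $o$. There is a real random $(V-n)\times n$ matrix $H$, with $|H^Tu|^2=\rho(u)$ for all real $u$, such that*

$$\Big\langle\sum_j m_j\,h\Big(\big\{|\psi_{j,z}|^2/m_j\big\}_{z\ne o}\Big)\Big\rangle=n\,\Big\langle h\Big(\big\{|(Hv)_z|^2\big\}_{z\ne o}\Big)\Big\rangle\tag{8}$$

*for every $h\ge0$. Here $v$ is an independent uniform real unit vector.*

*Proof.* Write $\psi=wa$ and $C=w^Tw$. The incoming port amplitudes $a$ form an eigenvector of $WC$.

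Multiply $C_o$ by $e^{i\alpha}$. First-order perturbation theory gives $d\theta_j/d\alpha=m_j$ for the eigenphases. So integrating $\sum_jm_jh$ over $\alpha$ is the same as integrating over $\theta$ the sum of $h$ over the solutions of $\theta_j(\alpha)=\theta$. This holds for any nonnegative function $h$ of the ray of $a$. Each $C_z$ has a uniform phase, so after averaging we may put $\alpha=0$ in the first expression and $\theta=0$ in the second.

Let $C^\circ$ be $C$ with its $o$ block removed. At $\theta=0$, amplitudes $b$ leaving $o$ generate

$$a=(1-WC^\circ)^{-1}Wb .$$

The matrix in this formula is symmetric. Its $o$ block $S$ is also unitary, by flux conservation, and is independent of $C_o$. Factor $S=QQ^T$ with $Q$ unitary, and put $b=\bar Qv$, so that $a_o=Qv$.

The remaining condition, $b=e^{i\alpha}C_oa_o$, becomes $v=e^{i\alpha}Q^TC_oQ\,v$. The matrix $Q^TC_oQ$ is a COE matrix independent of the rest of the network. There are therefore $n$ solutions, each with a uniformly distributed real $v$. Defining $(Hv)_z=w_za_z$ gives Eq. (8).

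Time reversal exchanges incoming amplitudes with the conjugates of outgoing ones. It preserves $b$, because $b=\bar a_o$. By uniqueness $C_za_z=\bar a_z$ for $z\ne o$, so $H$ is real. The symmetry of $(1-WC^\circ)^{-1}W$ gives $u^THv=b^Tk$, where $k$ is the amplitude that the source $u$ sends into $o$. Hence $|H^Tu|^2=|k|^2=\rho(u)$.

Finally, every component of $Qv$ is almost surely nonzero. Apply this with each cavity in the role of $o$. An eigenvector that is nonzero in a cavity is then nonzero in all of its ports. Since the wires transmit, it is nonzero in the neighboring cavities. Connectedness gives $m_j>0$. ∎

In particular, removing $o$ leaves no trapped state, and $U$ then has spectral radius below one. Averaging the series $F=|u|^2+2\sum_{k\ge1}u^TU^ku$ over the phase of $U$ gives

$$\langle\rho(u)\rangle=|u|^2.\tag{9}$$

Next we consider the disorder, which produces the envelope.

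**Lemma 2.** *For every fixed real $u$ vanishing on $o$,*

$$\rho(u)\ \succeq\ \sum_z|u_z|^2\Lambda(r_z).\tag{10}$$

*Proof.* We start with all elements removed and restore them in order of decreasing $\varphi$.

*(i) Stages.* Choose levels $\max\varphi=\lambda_0>\dots>\lambda_p=0$ that include all values $\varphi(z)$, and cut the wires at these levels. At stage $i$ the elements present are those in $\{\varphi\ge\lambda_i\}$, except that $o$ is never restored.

We pass from stage $i$ to stage $i+1$ in two steps. First we restore the slices between $\lambda_i$ and $\lambda_{i+1}$. Then we restore the cavities, and any wires of constant potential, at level $\lambda_{i+1}$.

Put $Y=\operatorname{Re}F-\sum_{z\text{ removed}}|u_z|^2\ge0$, and let $Y_i$ be its value at stage $i$. Then $Y_p=\rho(u)$. For $i<p$, flux is lost only through the wires that cross the band $(\lambda_{i+1},\lambda_i)$. If $c_e$ is the outgoing amplitude in such a wire, then

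$$Y_i=\sum_e|c_e|^2 .\tag{11}$$

*(ii) $\operatorname{Re}F$ is a martingale.* Multiply all the matrices restored in one step by a common number $\zeta$. Then $F$ is rational in $\zeta$ and has nonnegative real part for $|\zeta|<1$, so it is analytic there. Its value at $\zeta=0$ is its value before the step.

By the mean value property and Fatou's lemma, the average of $\operatorname{Re}F$ over $|\zeta|=1$ is at most its value at $\zeta=0$. The restored matrices have phase-invariant laws, so $\operatorname{Re}F$ is a supermartingale. It starts at $|u|^2$, and by Eq. (9) its final mean is $|u|^2$. It is therefore a martingale.

*(iii) Restoring the slices.* Put $t_i=\int_0^{\lambda_i}d\lambda/J$ and $\delta=t_i-t_{i+1}$. The slice in wire $e$ has resistance $\delta J/j_e$.

Let $\Gamma=\bigoplus\Gamma_e$ be the reflection matrix of these slices, and let $c=(c_e)$. Let $X$ be the reflection matrix of stage $i$ seen from the slices, so that $\|X\|\le1$. The slices send back the amplitude $\Gamma(1-X\Gamma)^{-1}c$. By reciprocity, an incoming amplitude $\beta$ changes $u^TA$ by $c^T\beta$. Hence $F$ changes by

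$$2c^T\Gamma(1-X\Gamma)^{-1}c .\tag{12}$$

If $Y_i=0$ nothing changes. Otherwise write the new value of $Y$ as $Y'=Y_i(1+\Delta)$. In this step averages are conditional on stage $i$, and $\langle\Delta\rangle=0$ by (ii).

On the event $\mathcal E=\{\|\Gamma\|\le1/5\}$, Eqs. (11) and (12) give

$$|\Delta|\le\tfrac52\|\Gamma\|\le\tfrac12,\qquad \Delta=2\operatorname{Re}(c^T\Gamma c)/Y_i+O(\|\Gamma\|^2).$$

The $\Gamma_e$ are independent and phase invariant. Equation (3) therefore yields $\langle|\Delta|^31_{\mathcal E}\rangle=O(\delta^{3/2})$ and

$$\langle\Delta^21_{\mathcal E}\rangle=\frac{4\delta J}{Y_i^2}\sum_e\frac{|c_e|^4}{j_e}+O(\delta^{3/2})\ \ge\ 4\delta-O(\delta^{3/2}).\tag{13}$$

The last inequality is Cauchy-Schwarz, using $\sum_ej_e=J$ and Eq. (11). The errors are uniform in the state of the network at stage $i$.

Equation (13) is the central point. However the wave divides its flux among the wires, it fluctuates at least as much as if the flux followed the classical currents. Time-reversal symmetry is essential, since it puts the same vector $c$ on both sides of $\Gamma$ in Eq. (12).

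*(iv) Comparison.* It suffices to take $\Phi$ smooth and convex, with $\Phi''$ of compact support. Define the convex functions

$$\Phi_i(y)=\Big\langle\Phi\Big(y\Lambda(t_i)+\sum_{z\text{ removed at stage }i}|u_z|^2\Lambda(r_z)\Big)\Big\rangle,\qquad \Theta(y)=\Phi_{i+1}(y+\kappa).$$

Here $\kappa$ is the sum of $|u_z|^2$ over the cavities restored at level $\lambda_{i+1}$. These cavities have $r_z=t_{i+1}$, and those still removed have smaller $r_z$. Independence of Brownian increments then gives $\Phi_i(y)=\langle\Theta(y\Lambda(\delta))\rangle$.

The compact support of $\Phi''$ bounds $y^2\Theta''(y)$ and $y^3\Theta'''(y)$ uniformly for $y\ge0$. Itô's formula therefore gives, uniformly in $y$,

$$\Phi_i(y)=\Theta(y)+2\delta\,y^2\Theta''(y)+O(\delta^{3/2}).$$

Now expand $\Theta(Y')$ about $Y_i$ to second order on $\mathcal E$. Off $\mathcal E$, bound it below by its tangent line. With $\langle\Delta\rangle=0$ and Eq. (13), this gives

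$$\langle\Theta(Y')\rangle\ge\Theta(Y_i)+2\delta Y_i^2\Theta''(Y_i)-O(\delta^{3/2})=\Phi_i(Y_i)-O(\delta^{3/2}).$$

In the second step, (ii) shows that $Y_{i+1}$ has conditional mean $Y'+\kappa$. Jensen's inequality then gives, for full averages,

$$\langle\Phi_{i+1}(Y_{i+1})\rangle\ge\langle\Phi_i(Y_i)\rangle-O(\delta^{3/2}).$$

The same use of Jensen's inequality at stage $0$ gives $\langle\Phi_0(Y_0)\rangle\ge\langle\Phi(\sum_z|u_z|^2\Lambda(r_z))\rangle$. At the last stage $\Phi_p(Y_p)=\Phi(\rho(u))$. Summing over $i$ and letting the mesh tend to zero proves Eq. (10). ∎

*Proof of the Theorem.* Replacing $w_o$ by $Ow_o$, with $O$ real orthogonal, rotates the eigenvectors inside $o$ and preserves the ensemble. Hence $\psi_j(x)^2$ has the law of $m_j\eta$, where $\eta$ is a squared coordinate of an independent uniform unit vector in $\mathbb R^n$. Lemma 1 then gives

$$\langle\Phi(I)\rangle=\big\langle M\,\Phi(n\eta/M)\big\rangle,\qquad M=\frac nV\big(1+|Hv|^2\big).\tag{14}$$

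Write $v=\gamma/|\gamma|$ with $\gamma$ standard Gaussian. The variable $s=|\gamma|^2/n$ is independent of $(M,\eta)$, and

$$VsM=|\gamma|^2+|H\gamma|^2 .$$

A matrix and its transpose have the same nonzero singular values. Applying this to the identity stacked on $H$, we see that $VsM$ has the law of $|u_0+H^Tu|^2$, where $u_0$ and $u$ are independent standard Gaussian vectors.

We now apply, in turn, Jensen's inequality in $u_0$, Lemma 2, and Jensen's inequality in $u$:

$$|u_0+H^Tu|^2\ \succeq\ n+\rho(u)\ \succeq\ n+\sum_{z\ne o}|u_z|^2\Lambda(r_z)\ \succeq\ VT .$$

Thus

$$sM\succeq T.\tag{15}$$

Since $\langle s\rangle=1$, Eq. (14) gives

$$\langle(I-K)_+\rangle=\langle(n\eta-KM)_+\rangle=\langle(n\eta s-KsM)_+\rangle .$$

Replace $s$ in the first term by an independent copy $s'$. The cost is at most $\langle|s-s'|\rangle\le2/\sqrt n$, and $n\eta s'$ is a $\chi^2$ variable independent of $sM$. By Eq. (15), the resulting average is at least $\langle(\chi^2-KT)_+\rangle=\langle(I_*-K)_+\rangle$. This proves Eq. (5).

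For the moments, Eq. (14) and independence give

$$\langle I^q\rangle=\langle(n\eta)^q\rangle\langle M^{1-q}\rangle=\frac{\langle\chi^{2q}\rangle\,\langle(sM)^{1-q}\rangle}{\langle s^q\rangle\langle s^{1-q}\rangle}.$$

The denominator is $1/c_{q,n}$. The function $t^{1-q}$ is convex, so Eq. (15) proves Eq. (6). ∎

The resistances in the Theorem cannot be multiplied by any constant larger than one. To see this, join two cavities of $N$ points by one $N$-channel wire of resistance $R$. Then $Y_0=|u|^2$, no further cavity is restored, and the Cauchy-Schwarz step in Eq. (13) is an equality.

In this case the expansion in (iv) is two-sided. Its remainder off $\mathcal E$ is at most a constant times $Y_i+Y'$. This has mean $O(\delta^2)$, by the phase average in (ii). Hence $\rho(u)$ has exactly the law of $|u|^2\Lambda(R)$. As $N\to\infty$, $sM$ tends in law to $T=(1+\Lambda(R))/2$, and Eq. (5) becomes an equality for every $R$ and $K$.

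The Theorem takes an explicit form for the IPR and the other moments. Let $G$ be the Green function of the classical resistor network, defined by

$$\sum_{e=zz'}\frac{G(z)-G(z')}{R_e}=\delta_{zo}-f_z,\qquad \sum_zf_zG(z)=0 .$$

**Corollary.** *For every network and $1<q<1+n/2$,*

$$\langle I^q\rangle\ \ge\ c_{q,n}\,\langle\chi^{2q}\rangle\;e^{2q(q-1)G(o)}\Big[\sum_zf_z\,e^{4qG(z)}\Big]^{1-q}.\tag{16}$$

*Proof.* Take $\varphi=G(o)-G$, which is nonnegative by the maximum principle. Kirchhoff's law gives $J(\lambda)=\sum_{\varphi(z)>\lambda}f_z$, and therefore

$$\sum_{z'}f_{z'}\min(r_z,r_{z'})=\varphi(z).$$

The Gaussian variable $Z=2\sum_zf_zB_{r_z}$ thus has variance $4G(o)$, and its covariance with $2B_{r_z}$ is $4\varphi(z)$. Hölder's inequality gives

$$\langle T^{1-q}\rangle\ge\langle e^{-(q-1)Z}\rangle^{q}\,\langle Te^{-qZ}\rangle^{1-q}.$$

The first average equals $e^{2(q-1)^2G(o)}$. The second equals $e^{2q^2G(o)}\sum_zf_ze^{-4q\varphi(z)}$. Substitution in Eq. (6) gives Eq. (16). ∎

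For this choice of $\varphi$, the variance of $T$ is $4G(o)$ to first order in the resistances. Expanding the law of $I_*$ to the same order gives Eq. (1) with $d=6G(o)$, and an IPR of $3[1+4G(o)]$. These are the values of Ref. [2], whose diffusion propagator is $2G$. The perturbative formula used in [1] is thus the first term of a lower bound that holds at any disorder.

Consider now an $L\times L$ square lattice of equal cavities, with $R_e=1/g$ and $o$ at the center. The standard estimate for the lattice Green function [17] is

$$G(z)=\frac1{2\pi g}\Big[\ln\frac{L}{1+|z-o|}+O(1)\Big].$$

The sum in Eq. (16) is then bounded in $L$ whenever $q<\pi g$. Hence, for $1<q<\min(\pi g,\,1+n/2)$ and all $L$,

$$\langle I^q\rangle\ \ge\ c_{q,n}\,C_{q,g}\,\langle\chi^{2q}\rangle\,L^{q(q-1)/\pi g},\tag{17}$$

where $C_{q,g}>0$ and $C_{q,g}\to1$ as $g\to\infty$. This is the parabolic spectrum of Refs. [4,5], with its exact coefficient and its P-T prefactor. In particular, for large cavities and $g>2/\pi$, the IPR is at least $3C_{2,g}L^{2/\pi g}$.

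The intermediate regime is reached by letting $g,n\to\infty$ with $\ln L/(2\pi g)\to R$. Take $\varphi$ constant at distances beyond $\varepsilon L$ from $o$, and harmonic in between. Then $r_z\to R$ outside a volume fraction $O(\varepsilon^2)$. Letting $\varepsilon\to0$ gives $T\to\Lambda(R)$. Under the weight $\Lambda(R)$, the variable $1/\Lambda(R)$ has the original law of $\Lambda(R)$. Equation (5) therefore becomes

$$\liminf\,\langle(I-K)_+\rangle\ \ge\ \big\langle(\chi^2\Lambda(R)-K)_+\big\rangle\qquad\text{for all }K\ge0.\tag{18}$$

The intensity is at least as broadly distributed as P-T times an independent lognormal variable, whose logarithm has variance $4R$. This holds for any $R$, including values at which Eq. (1) is no longer a probability density.

Lemma 2 also bounds the density auto-correlation $P_2(x,x')=\langle I(x)I(x')\rangle$ when the disordered region is attached to one large cavity $o$. Let $D$ be a set of other cavities containing $n_D$ points, and let $R_D$ be the effective resistance between $D$ and $o$.

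Send $n_o\to\infty$ with the rest of the network fixed. Then $M\to1$ in probability. By Lemma 1 and the transposition used above, $\sum_{x\in D}I(x)$ tends in law to $\rho(u)$, with $u$ standard Gaussian on $D$. The harmonic potential between $D$ and $o$ has $r_z=R_D$ on $D$. Lemma 2 and Fatou's lemma give

$$\liminf_{n_o\to\infty}\frac1{n_D^2}\sum_{x,x'\in D}P_2(x,x')\ \ge\ \Big(1+\frac2{n_D}\Big)e^{4R_D}.\tag{19}$$

For a region of size $\ell$ at the center of a square whose perimeter is joined to $o$, the factor $e^{4R_D}$ is of order $(L/\ell)^{2/\pi g}$. In this geometry the auto-correlation cannot settle at the value 1 over distances $\ell\ll L$, as it does in the form $1+cJ_0^2(kr)$ fitted in [1].

To conclude, a closed disordered network has intensity fluctuations at least as strong as those of the wire obtained by short-circuiting its equipotentials. This gives a precise one-sided meaning to the use of wire formulas for two dimensional data in [1]. It also turns the predicted weak multifractality into a rigorous lower bound at all sizes. The results concern the network model of Eq. (2), which does not resolve oscillations on the scale of the wavelength. We have not proved them for the Helmholtz equation with hard scatterers. Nor do we prove a matching upper bound in two dimensions, where weak localization is expected to broaden the distribution further as $L$ approaches the localization length.

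---

[1] A. Kudrolli, V. Kidambi and S. Sridhar, Phys. Rev. Lett. **75**, 822 (1995).

[2] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. B **51**, 13403 (1995).

[3] A. D. Mirlin and Y. V. Fyodorov, J. Phys. A **26**, L551 (1993).

[4] F. Wegner, Z. Phys. B **36**, 209 (1980).

[5] V. I. Fal'ko and K. B. Efetov, Europhys. Lett. **32**, 627 (1995); Phys. Rev. B **52**, 17413 (1995).

[6] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[7] P. Ghosal and G. Remy, arXiv:2611.15085.

[8] X. Lai and F. Yang, arXiv:2609.24426.

[9] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026).

[10] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[11] B. Rifkind and B. Virág, Geom. Funct. Anal. **28**, 1394 (2018).

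[12] P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. (N.Y.) **161**, 254 (1985).

[13] C. St. J. A. Nash-Williams, Proc. Cambridge Philos. Soc. **55**, 181 (1959).

[14] B. Hajek, Z. Wahrsch. Verw. Gebiete **68**, 315 (1985).

[15] G. Talenti, Ann. Scuola Norm. Sup. Pisa **3**, 697 (1976).

[16] C. Sabot, Electron. Commun. Probab. **26** (2021); G. Kozma and R. Peled, Electron. J. Probab. **26** (2021).

[17] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
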